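\documentclass[12pt]{article}

\usepackage{latexsym,amsfonts,amsmath,amssymb,hyperref}

\newcommand{\SA}{\mbox{\bf S}}
\newcommand{\HA}{\mbox{\bf H}}
\newcommand{\CC}{\mbox{\bf C}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ree}{\mbox{Re}\,}
\newcommand{\Imm}{\mbox{Im}\,}
\newcommand{\pa}{\partial}
\newcommand{\no}{\noindent}

\def\eps{\varepsilon}
\def\til{\widetilde}
\def\ha{\widehat}
\def\sem{\setminus}
\def\lin{\overline}
\def\vphi{\varphi}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]

\begin{document}
\title{\bf A Short Proof that Annulus SLE Has an End Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhan's theorem that, for every $\kappa>0$, the
annulus SLE$_\kappa$ trace converges to a point of the inner circle. In a
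strip, convergence follows from the Schwarz--Pick lemma and stationarity.
Bieberbach's inequality and Girsanov's theorem carry it over to the annulus
with positive probability, and a zero-one law finishes the proof. We also
recover the description of the end point in terms of the Loewner flow.
\end{abstract}

\section{Introduction}
O.\ Schramm \cite{S-SLE} obtained the growth processes now called
SLE$_\kappa$ by driving Loewner's equation with a Brownian motion. They are
generated by a continuous curve, the trace. This was shown in \cite{RS} for
$\kappa\ne8$ and in \cite{LSW-UST} for $\kappa=8$. Whether the trace has a
limit at the end of its lifetime is a separate question, treated in \cite{RS}
for chordal SLE and in \cite{Law-radial} for radial SLE. Here we consider it
for the annulus SLE introduced by D.\ Zhan in \cite{Zhan}.

Write $\A_p=\{e^{-p}<|z|<1\}$ and $\CC_p=\{|z|=e^{-p}\}$. Fix $\kappa>0$ and
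$p>0$, and put $\xi(t)=\sqrt\kappa B(t)$, where $B$ is a standard Brownian
motion. The annulus SLE$_\kappa$ maps of modulus $p$ solve
$$\pa_t\vphi_t(z)=\vphi_t(z)\SA_{p-t}(e^{-i\xi(t)}\vphi_t(z)),\qquad
\SA_r(z)=\lim_{N\to\infty}\sum_{k=-N}^N\frac{e^{2kr}+z}{e^{2kr}-z},$$
for $0\le t<p$, with $\vphi_0(z)=z$. The hull $K_t$ consists of the points of
$\A_p$ whose solution does not survive beyond time $t$, and $\vphi_t$ is a
conformal map of $\A_p\sem K_t$ onto $\A_{p-t}$. The trace is
$\beta(t)=\vphi_t^{-1}(e^{i\xi(t)})$.

Theorem 3.1 of \cite{ann-prop} states that almost surely
$\beta(t)\to e^{-p+im}$ as $t\to p$. The number $m$ is defined there through
the lift $\til\vphi_t$ of $\vphi_t$ under $z\mapsto e^{iz}$. In our notation,
\begin{equation}
m=\inf\Big\{x\in\R:\lim_{t\to p}\big(\Ree\til\vphi_t(x+ip)-\xi(t)\big)\ge\pi\Big\}.
\label{m}
\end{equation}
The argument in \cite{ann-prop} applies a modular transformation to $\SA_r$,
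analyzes the resulting diffusions in four lemmas, and concludes by extremal
length. Its last step uses that a trace which moves away from $e^{-p+im}$ must
cross one of two circular arcs joining the earlier hull to $\CC_p$. We do not
see how that step excludes an escape into a fjord of the hull between the two
arcs. The corresponding issue for radial SLE is discussed in
\cite{Law-radial}.

In this paper we prove the whole statement, including (\ref{m}), without using
any result of \cite{ann-prop}; see Theorem \ref{main}. We begin with SLE in a
strip, whose law is unchanged when an initial piece is mapped out. Mapping the
piece back in strictly contracts the hyperbolic metric of the doubled strip.
So the hyperbolic diameter of the limit set can only be $0$ or $\infty$, and a
simple barrier rules out $\infty$. We then regard one lift of the annulus
trace as a curve in the strip. The other lifts add a drift to its driving
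function. As long as the barrier is respected, this drift is $O(1/s)$ at time
$s$, hence square integrable, and Girsanov's theorem applies on the whole time
axis. The argument is the same for all $\kappa$, and needs no modular
transformation and no estimate on crosscuts. For convergence, the only
computation with $\SA_r$ uses the expansion at its pole.

Several ingredients have earlier sources. Confining the hull by a linear bound
on the driving function is an idea from Lemma 3.4 of \cite{ann-prop}. Keeping
the future of the curve off the boundary, and then using an invariance of its
law, is the pattern of the transience proof in \cite{RS}. Contraction of
stationary compositions is a classical theme, surveyed in \cite{DF}. The drift
computation is that of \cite{LSW-8/3} and \cite{Zhan}, and one lift is
compared with all of its translates in \cite{Law-mult}. The convergence of
strip SLE is not a new fact: see Theorem 3.3 of \cite{duality} for
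$\kappa\le4$, and \cite{duality2} and \cite{IG} for general results obtained
from duality and from the Gaussian free field. We prove it directly and do not
use those results.

\section{Loewner Evolution in the Covering Space and in the Strip}
Put $\St_p=\{0<\Imm z<p\}$, $\R_p=\R+ip$ and $\HA_r(z)=-i\SA_r(e^{iz})$. The
function $\HA_r$ is odd and $2\pi$-periodic, and $\HA_r(z)=2/z+O(z)$ near $0$.
The lifted maps satisfy
\begin{equation}
\pa_t\til\vphi_t(z)=\HA_{p-t}(\til\vphi_t(z)-\xi(t)),\qquad\til\vphi_0(z)=z.
\label{covering}
\end{equation}
Let $\til K_t$ be the preimage of $K_t$ under $z\mapsto e^{iz}$. Then
$\til\vphi_t$ takes $\St_p\sem\til K_t$ conformally onto $\St_{p-t}$, takes
$\R_p$ onto $\R_{p-t}$, and commutes with translation by $2\pi$. We write
$\til\beta$ for the lift of $\beta$ that starts at $0$.

The strip Loewner equation with a continuous driving function $\zeta$,
$\zeta(0)=0$, is
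\begin{equation}
\pa_s\psi_s(z)=\coth\frac{\psi_s(z)-\zeta(s)}2,\qquad\psi_0(z)=z.
\label{strip}
\end{equation}
Its hulls $L_s$ are bounded, are nonempty for $s>0$, and lie at positive
distance from $\R_\pi$. The map $\psi_s$ takes $\St_\pi\sem L_s$ conformally
onto $\St_\pi$ and preserves $\R_\pi$. The choice
$\zeta(s)=\sqrt\kappa B(s)$, $0\le s<\infty$, gives strip (or dipolar)
SLE$_\kappa$. Besides classical facts on conformal maps \cite{Pom} and
stochastic calculus \cite{RY}, we use the following three standard properties.
They concern only times before the terminal one.

\vskip 2mm\no{\bf Traces.} For both processes, almost surely the inverse maps
extend continuously to the closed strips, and
$\til\beta(t)=\til\vphi_t^{-1}(\xi(t))$ and $\gamma(s):=\psi_s^{-1}(\zeta(s))$
are continuous curves in $\St_p\cup\R$ and $\St_\pi\cup\R$, respectively. The
domain $\A_p\sem K_t$ is the component of $\A_p\sem\beta([0,t])$ adjacent to
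$\CC_p$, and $\St_\pi\sem L_s$ is the component of $\St_\pi\sem\gamma([0,s])$
adjacent to $\R_\pi$. This follows from \cite{RS} and \cite{LSW-UST} by local
absolute continuity; see Section 2.2 of \cite{Zhan} and Section 2.2 of
\cite{duality}.

\vskip 2mm\no{\bf Markov property.} For a fixed $T$, let $\gamma_T$ be the
strip trace driven by $\zeta(T+\cdot)-\zeta(T)$. It has the law of $\gamma$
and is independent of $\zeta|_{[0,T]}$. Likewise $\xi(T+\cdot)-\xi(T)$ drives
a lifted annulus SLE$_\kappa$ trace $\til\beta_T$ of modulus $p-T$. The flow
property gives
\begin{align}
\gamma(T+s)&=f_T(\gamma_T(s)), & f_T(z)&:=\psi_T^{-1}(z+\zeta(T)),
\label{markov1}\\
\til\beta(T+t)&=F_T(\til\beta_T(t)), & F_T(z)&:=\til\vphi_T^{-1}(z+\xi(T)).
\label{markov2}
\end{align}
Call a function of the driving process a {\it tail variable} if, for every $T$
before the terminal time, it almost surely equals a function of the increments
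after $T$. Tail variables are almost surely constant, by Kolmogorov's zero-one
law.

\vskip 2mm\no{\bf Change of coordinates.} Loewner hulls are characterized, up
to a time change, by a conformally invariant condition of local growth. Under
a conformal map, the capacity of a small hull is multiplied, to first order,
by the square of the derivative. See Theorem 2.6 and Lemma 2.8 of \cite{LSW1},
and Proposition 2.1 and Lemmas 2.1 and 2.2 of \cite{Zhan}. We need the
following instance.

Take $p=1$ and $\eta=\pi\til\beta$. Let $\tau$ be the first time that
$|\Ree\eta|=\pi^2$, with $\tau=1$ if there is none. For $t<\tau$, let $J_t$ be
the complement in $\St_\pi$ of the unbounded component of
$\St_\pi\sem\eta([0,t])$. The map $e^{iz/\pi}$ is conformal on
$\{|\Ree z|<\pi^2\}$ and takes $J_t$ to $K_t$, and $\pi\til K_t$ is the
disjoint union of the sets $J_t+2\pi^2n$, $n\in\Z$. There are an increasing
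$C^1$ function $v$ with $v(0)=0$ and a continuous function $U$ such that $J_t$
is the hull at time $v(t)$ of equation (\ref{strip}) driven by $U$. If
$\psi_s$ are the maps of that equation, then
$$h_t(w):=\psi_{v(t)}\big(\pi\til\vphi_t^{-1}(w)\big)$$
extends conformally by reflection to a neighborhood of $\xi(t)$, and
\begin{equation}
U(v(t))=h_t(\xi(t)),\qquad v'(t)=h_t'(\xi(t))^2.\label{change}
\end{equation}

\section{The End Point of Strip SLE}
For $a>0$ we consider the compact trapezoid
$$\Delta_a=\{z\in\lin{\St_\pi}:|\Ree z|\le a+\Imm z\}.$$
It meets $\R$ only in $[-a,a]$.

\begin{Lemma}\label{barrier}
Suppose that $|\zeta(s)|\le a+s/4$ for $0\le s<\sigma$. If
$z\in\lin{\St_\pi}\sem\Delta_a$, then for all $s<\sigma$ the value $\psi_s(z)$
is defined and
$$|\Ree\psi_s(z)-\zeta(s)|\ge|\Ree z|-a+s/4.$$
In particular, before time $\sigma$ the hulls, and the trace if there is one,
lie in $\Delta_a$.
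\end{Lemma}
{\bf Proof.} By symmetry we may assume $\Ree z>a+\Imm z$. Write
$\psi_s(z)-\zeta(s)=x+iy$, where $0\le y\le\pi$. Then (\ref{strip}) reads
$$\pa_s\psi_s(z)=\frac{\sinh x-i\sin y}{\cosh x-\cos y},$$
so $y$ does not increase. Initially $x>y$. As long as this holds,
$$\cosh x-\cos y=(\cosh x-1)+(1-\cos y)\le\sinh x+y\le2\sinh x.$$
Hence $\pa_s\Ree\psi_s(z)\ge1/2$, and
$x\ge\Ree z-a+s/4>\Imm z\ge y$. So the inequality $x>y$ never fails, and the
solution stays away from the singularity. $\Box$

\vskip 3mm

When $\zeta=\sqrt\kappa B$, the event
\begin{equation}
|\zeta(s)|<a+s/4\quad\mbox{for all }s\ge0\label{event}
\end{equation}
has positive probability for every $a>0$. Indeed, it occurs if $|\zeta|<a$ on
$[0,N]$ and $|\zeta(s)-\zeta(N)|\le s/4$ for all $s\ge N$. These two events
are independent. The first has positive probability for every $N$, and the
probability of the second tends to $1$ as $N\to\infty$, because $B(s)/s\to0$.

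\begin{Lemma}\label{strip limit}
The strip SLE$_\kappa$ trace $\gamma(s)$ almost surely converges as
$s\to\infty$.
\end{Lemma}
{\bf Proof.} Give $\St_{2\pi}$ its hyperbolic metric, and assign infinite
diameter to any set that meets $\R$. Let
$$D(\gamma)=\lim_{s\to\infty}\mbox{diam}\,\gamma([s,\infty))\in[0,\infty].$$
The metric is complete, so it is enough to show that $D(\gamma)=0$ almost
surely.

Fix $T>0$. By reflection in $\R_\pi$, the map $f_T$ of (\ref{markov1}) extends
to a conformal map of $\St_{2\pi}$ into itself. It is not onto, since it omits
$L_T$. By the Schwarz--Pick lemma its hyperbolic derivative is everywhere less
than $1$. So on each closed hyperbolic ball it is Lipschitz with a constant
less than $1$. From (\ref{markov1}) we get
$$D(\gamma)\le D(\gamma_T),\quad\mbox{with strict inequality if }
0<D(\gamma_T)<\infty.$$
The two sides have the same law, so they are almost surely equal. It follows
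that $D(\gamma)\in\{0,\infty\}$ almost surely, and that $D(\gamma)$ is a tail
variable. It remains to show that $D(\gamma)<\infty$ with positive
probability.

The continuous curve $\gamma$ does not stay in $\R$, because it generates
nonempty hulls. So for some rational $T>0$, the point $f_T(0)=\gamma(T)$ is in
$\St_\pi$ with positive probability. Since $f_T$ is continuous on
$\lin{\St_\pi}$, there is a nonrandom $a>0$ such that
$f_T([-a,a])\cap\R=\emptyset$ with positive probability. On this event
$f_T(\Delta_a)$ is a compact subset of $\St_{2\pi}$, because $f_T$ sends no
nonreal point to $\R$. Independently of this event, $\gamma_T$ stays in
$\Delta_a$ with positive probability, by (\ref{event}) and Lemma
\ref{barrier}. If both happen, then $\gamma([T,\infty))\subset f_T(\Delta_a)$,
and so $D(\gamma)<\infty$. $\Box$

\section{The End Point of Annulus SLE}
Let $q(p)$ be the probability that, for modulus $p$, the curve $\til\beta(t)$
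converges in $\C$ as $t\to p$.

\begin{Lemma}\label{zero-one}
If $\til\beta$ converges, then its limit lies on $\R_p$. The number $q(p)$ is
$0$ or $1$ and does not depend on $p$.
\end{Lemma}
{\bf Proof.} If the limit were not on $\R_p$, the whole of $\til\beta$ would
be at some distance $\eps>0$ from $\R_p$. Then every $\A_p\sem K_t$ would
contain the annulus $\{e^{-p}<|z|<e^{\eps-p}\}$. This is impossible, since the
modulus of $\A_p\sem K_t$ is $p-t$, which tends to $0$.

Fix $T<p$. The map $F_T$ of (\ref{markov2}) is continuous on
$\lin{\St_{p-T}}$. It sends $\R$ to a set at positive distance from $\R_p$,
and is a homeomorphism of $\St_{p-T}\cup\R_{p-T}$ onto
$(\St_p\sem\til K_T)\cup\R_p$. By the first paragraph, $\til\beta$ therefore
converges if and only if $\til\beta_T$ does. So $q(p)=q(p-T)$, and the
indicator of convergence is a tail variable. $\Box$

\begin{Lemma}\label{positive}
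We have $q(1)>0$.
\end{Lemma}
{\bf Proof.} We use the change of coordinates of Section 2. Differentiate the
identity $h_t(\til\vphi_t(z))=\psi_{v(t)}(\pi z)$ in $t$. By (\ref{covering}),
(\ref{strip}) and (\ref{change}),
$$\pa_th_t(w)=h_t'(\xi(t))^2\coth\frac{h_t(w)-h_t(\xi(t))}2
-h_t'(w)\HA_{1-t}(w-\xi(t)).$$
Both $\coth(z/2)$ and $\HA_{1-t}(z)$ are $2/z+O(z)$ near $0$. So the poles at
$w=\xi(t)$ cancel, and the right side takes the value $-3h_t''(\xi(t))$ there.
By Cauchy's formula the equation holds at that point too. It\^o's formula now
gives, for $t<\tau$,
\begin{equation}
dU(v(t))=h_t'(\xi(t))\,d\xi(t)+b(v(t))\,dv(t),\qquad
b(v(t)):=\frac{\kappa-6}2\,\frac{h_t''(\xi(t))}{h_t'(\xi(t))^2}.\label{ito}
\end{equation}

Let $\rho$ be the first $t<\tau$ with $|U(v(t))|=1+v(t)/4$, and let
$\rho=\tau$ if there is none. Put
$\sigma=\lim_{t\uparrow\rho}v(t)\in(0,\infty]$. By Lemma \ref{barrier}, $J_t$
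and $\eta(t)$ lie in $\Delta_1$ for $t<\rho$. Since $1+\pi<\pi^2$, the curve
$\eta$ cannot reach $\{|\Ree z|=\pi^2\}$ at time $\rho$. Thus
\begin{equation}
\mbox{either }\ \rho=1,\quad\mbox{or }\ \rho<\tau\ \mbox{ and }\
|U(\sigma)|=1+\sigma/4.\label{alternative}
\end{equation}

We next bound the drift. Fix $t<\rho$, and write $s=v(t)$ and $d=1+s/4$. The
inverse $g=h_t^{-1}$ is a conformal map onto $\St_{1-t}$, defined on $\St_\pi$
minus the sets $\psi_s(J_t+2\pi^2n)$, $n\ne0$. On these translates of $J_t$ we
have $|\Ree z|\ge2\pi^2-1-\pi>1+\pi$. By Lemma \ref{barrier}, their images
avoid the vertical strip $\Sigma=\{|\Ree w-U(s)|<d\}$. So $g$ is conformal on
the rectangle $\Sigma\cap\St_\pi$, and it sends the lower side into $\R$ and
the upper side into $\R_{1-t}$. Repeated reflection in the horizontal sides
extends $g$ to all of $\Sigma$. The extension is still injective, because
different copies of the rectangle are mapped into different copies of
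$\St_{1-t}$. Bieberbach's inequality, applied in the disc of radius $d$ about
$U(s)$, gives
$$\frac{|h_t''(\xi(t))|}{h_t'(\xi(t))^2}
=\left|\frac{g''(U(s))}{g'(U(s))}\right|\le\frac4d.$$
Setting $b(s)=0$ for $s\ge\sigma$, we obtain
\begin{equation}
|b(s)|\le\frac{2|\kappa-6|}{1+s/4},\qquad
\int_0^\infty b(s)^2ds\le16(\kappa-6)^2.\label{drift}
\end{equation}

The martingale part of (\ref{ito}) has quadratic variation $\kappa v(t)$.
Change time by $v$, and continue it after $\sigma$ with an independent
Brownian motion on an enlarged probability space. This gives a standard
Brownian motion $\ha B$, in a filtration to which $b$ is adapted, such that
$$V(s):=\sqrt\kappa\ha B(s)+\int_0^sb(r)dr,\qquad0\le s<\infty,$$
agrees with $U$ on $[0,\sigma)$. By (\ref{drift}), Novikov's condition holds
on $[0,\infty)$. By Girsanov's theorem, the law of the entire path $V$ is
equivalent to that of $\sqrt\kappa B$.

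So by (\ref{event}) and Lemma \ref{strip limit}, with positive probability
$|V(s)|<1+s/4$ for all $s$, and $V$ drives a continuous strip trace $\gamma$
that converges at $\infty$. On this event (\ref{alternative}) forces $\rho=1$.
Letting $w\to\xi(t)$ in $\pi\til\vphi_t^{-1}(w)=\psi_{v(t)}^{-1}(h_t(w))$, we
find $\pi\til\beta(t)=\gamma(v(t))$ for all $t<1$. As $t\to1$, $v(t)$
increases to $\sigma$. Whether or not $\sigma$ is finite, $\til\beta(t)$
converges. $\Box$

\vskip 3mm

For $x\in\R$ and $t<p$, let $X_t(x)=\Ree\til\vphi_t(x+ip)-\xi(t)$. Each $X_t$
is an increasing homeomorphism of $\R$ that commutes with translation by
$2\pi$.

\begin{Theorem}\label{main}
Let $\kappa>0$ and $p>0$. Almost surely there is $m\in\R$ such that
\begin{itemize}
\item[(i)] $\lim_{t\to p}\til\beta(t)=m+ip$, and so
$\lim_{t\to p}\beta(t)=e^{-p+im}$;
\item[(ii)] $\lim_{t\to p}X_t(x)=(2k+1)\pi$ for all $k\in\Z$ and all $x$ in
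$I_k:=(m+2k\pi,m+2(k+1)\pi)$.
\end{itemize}
In particular, $m$ is given by (\ref{m}).
\end{Theorem}
{\bf Proof.} Part (i) is the combination of Lemmas \ref{zero-one} and
\ref{positive}. We deduce (ii) from it.

Let $[x,x']\subset I_k$. By (i), the segment $[x,x']+ip$ is at a distance
$d>0$ from $\R\cup\bigcup_{t<p}\til K_t$. Reflected in $\R_p$, the map
$\til\vphi_t$ is conformal on the $d$-neighborhood of the segment, with values
in $\St_{2(p-t)}$. Koebe's $1/4$ theorem gives $|\til\vphi_t'|\le4(p-t)/d$ on
the segment. Hence
\begin{equation}
X_t(x')-X_t(x)\to0\quad\mbox{as }t\to p.\label{merge}
\end{equation}

Expanding each term of $\SA_r$ in a geometric series, we get for real $x$
$$r\,\Ree\HA_r(x+ir)=2\sum_{n=1}^\infty\frac r{\sinh(nr)}\,\sin(nx).$$
The coefficients $r/\sinh(nr)$ decrease in $n$, are at most $1/n$, and tend to
$1/n$ as $r\to0$. By summation by parts, the right side tends to
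$2\sum\sin(nx)/n=\pi-x$, locally uniformly on $(0,2\pi)$. Now put
$y(t)=\Ree\til\vphi_t(x+ip)-\xi(p)$. Since $\xi(t)\to\xi(p)$, equation
(\ref{covering}) gives
$$(p-t)\,y'(t)=\pi-y(t)+o(1)\quad\mbox{as }t\to p,$$
uniformly for $y(t)\in[\pi/2,3\pi/2]$. So if $t_0$ is close enough to $p$, a
solution that is in this interval at time $t_0$ remains in it. It then tends
to $\pi$, because $\int^pdt/(p-t)=\infty$. The corresponding $x$ fill a
nondegenerate interval, which meets some $I_j$. By (\ref{merge}) and
periodicity,
$$\lim_{t\to p}X_t(x)=(2(k-j)+1)\pi\quad\mbox{for all }k\in\Z,\ x\in I_k.$$

It remains to see that the random integer $j$ is $0$. Fix $T<p$, and let
$X_{T,t}$ and $m_T$ be the analogues of $X_t$ and $m$ for $\til\beta_T$. The
flow property and (\ref{markov2}) give $X_{T+t}=X_{T,t}\circ X_T$ and
$m_T=X_T(m)$. So $\til\beta$ and $\til\beta_T$ have the same $j$. Thus $j$ is
a tail variable, and is almost surely constant. Replacing $\xi$ by $-\xi$
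preserves its law, and changes $m$ to $-m$, $X_t(x)$ to $-X_t(-x)$, and hence
$j$ to $-j$. Therefore $j=0$. $\Box$

\begin{thebibliography}{99}
\bibitem{DF} P.\ Diaconis and D.\ Freedman. Iterated random functions.
{\it SIAM Review} 41 (1999), 45--76.

\bibitem{Law-radial} G.\ F.\ Lawler. Continuity of radial and two-sided radial
SLE$_\kappa$ at the terminal point. arXiv:1104.1620.

\bibitem{Law-mult} G.\ F.\ Lawler. Defining SLE in multiply connected domains
with the Brownian loop measure. arXiv:1108.4364.

\bibitem{LSW1} G.\ F.\ Lawler, O.\ Schramm and W.\ Werner. Values of Brownian
intersection exponents I: Half-plane exponents. {\it Acta Math.} 187 (2001),
237--273.

\bibitem{LSW-8/3} G.\ F.\ Lawler, O.\ Schramm and W.\ Werner. Conformal
restriction: the chordal case. {\it J.\ Amer.\ Math.\ Soc.} 16 (2003),
917--955.

\bibitem{LSW-UST} G.\ F.\ Lawler, O.\ Schramm and W.\ Werner. Conformal
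invariance of planar loop-erased random walks and uniform spanning trees.
{\it Ann.\ Probab.} 32 (2004), 939--995.

\bibitem{IG} J.\ Miller and S.\ Sheffield. Imaginary geometry I: interacting
SLEs. {\it Probab.\ Theory Related Fields} 164 (2016), 553--705.

\bibitem{Pom} Ch.\ Pommerenke. {\it Boundary Behaviour of Conformal Maps}.
Springer, 1992.

\bibitem{RY} D.\ Revuz and M.\ Yor. {\it Continuous Martingales and Brownian
Motion}. Third edition, Springer, 1999.

\bibitem{RS} S.\ Rohde and O.\ Schramm. Basic properties of SLE.
{\it Ann.\ of Math.} 161 (2005), 883--924.

\bibitem{S-SLE} O.\ Schramm. Scaling limits of loop-erased random walks and
uniform spanning trees. {\it Israel J.\ Math.} 118 (2000), 221--288.

\bibitem{Zhan} D.\ Zhan. Stochastic Loewner evolution in doubly connected
domains. {\it Probab.\ Theory Related Fields} 129 (2004), 340--380.
arXiv:math/0310350.

\bibitem{ann-prop} D.\ Zhan. Some properties of annulus SLE.
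{\it Electron.\ J.\ Probab.} 11 (2006), 1069--1093. We refer to the version
arXiv:math/0607720.

\bibitem{duality} D.\ Zhan. Duality of chordal SLE. {\it Invent.\ Math.} 174
(2008), 309--353. arXiv:0712.0332.

\bibitem{duality2} D.\ Zhan. Duality of chordal SLE, II.
{\it Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} 46 (2010), 740--759.
arXiv:0803.2223.
\end{thebibliography}

\end{document}
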